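# Permanents of random matrices over finite fields: the sharp rate and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an odd prime power $q$. We show that the permanent of a uniformly random $n\times n$ matrix over $\mathbb F_q$ is at total variation distance $\Theta(nq^{-n})$ from uniform. The best previous bound was $O(\log n/n)$. We also show that all maximal permanents of a random $k\times n$ matrix vanish with probability $(1+o(1))kq^{-n}$ for every $k\le n-2$. This range is optimal, and the formula was known for $k\le 0.1\sqrt n$. Finally, we prove equidistribution, with exponentially small error, for every nondegenerate law of the entries.

## 1. Introduction

Throughout, $F=\mathbb F_q$ with $q$ odd and fixed. Constants $C,c>0$ and implied constants may depend on $q$ and may change from line to line. Let $P(k,n)$ be the probability that all $k\times k$ subpermanents of a uniformly random $k\times n$ matrix over $F$ vanish.

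### Previous results

*Square matrices.* It was conjectured that the permanent of a uniformly random square matrix is asymptotically uniform on $F$; see [GGK, HKS] for the history. Hunter, Kwan and Sauermann [HKS] proved $\Pr[\operatorname{per}A=0]\le 1/q+11/q^3$ for $n\ge3$. Sun, Yang and Zeng [SYZ] then proved the conjecture, with total variation error $O(\log n/n)$ uniformly in $q$.

*Rectangular matrices.* Ghasemi, Gross and Kopparty [GGK] proved $P(k,n)=kq^{-n}+O(q^{-1.1n})$ for $k\le0.1\sqrt n$. They raised the problem of extending this range. Xie [X] determined the dimensions of the corresponding varieties, but dimension alone does not control point counts when $q$ is fixed and $n$ grows.

*General entries.* For i.i.d. nonconstant entries in a prime field $\mathbb F_p$, [HKS] shows that each value of the permanent has probability asymptotically within $C/p^3$ of $1/p$, with $C$ absolute. Over a general finite field, under the nondegeneracy condition of Kahn and Komlós [KK], they note that even the upper bound given by the determinant's zero probability is unknown.

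### New results

**Theorem 1.** Uniformly for $1\le k\le n-2$,
$$P(k,n)=\bigl(k+O(q^{-(n-k)/4})\bigr)\,q^{-n}.$$

**Theorem 2.** We have $(2n-1-o(1))\,q^{-n}\le P(n-1,n)\le Cn\,q^{-n}$. Consequently, for uniformly random $A\in F^{n\times n}$,
$$d_{\rm TV}(\operatorname{per}A,\ \mathrm{Unif}(F))=\Pr[\operatorname{per}A=0]-\frac1q=\Theta(nq^{-n}).$$

Thus $P(k,n)\sim kq^{-n}$ holds for all $k\le n-2$ and fails for $k=n-1$. This settles the range problem of [GGK]. We do not determine the leading constant in Theorem 2.

**Theorem 3.** Let $\mu$ be a probability law on $F$ that is not a point mass and is not supported on a set $a+a'K$, where $a,a'\in F$ and $K$ is a proper subfield. If the entries of $A\in F^{n\times n}$ are independent with law $\mu$, then
$$d_{\rm TV}(\operatorname{per}A,\ \mathrm{Unif}(F))\le C_\mu e^{-c_\mu n}$$
for some $C_\mu,c_\mu>0$.

For example, the permanent of a random $\pm1$ matrix is equidistributed modulo every fixed odd prime.

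### Method

Our counting argument resembles the method by which Ghosh [G, §5.1] bounds the Casas-Alvero locus. He eliminates variables triangularly and stratifies the remaining linear system by rank. He bounds the low-rank strata by projecting the set of pairs (point, kernel vector) in two ways. He also passes to degenerate points where the equations simplify. We use this last idea, but no theorem of [G].

Here the linear system is the one imposed on a new column. We count pairs (matrix, sparse kernel vector) in two ways, and the degenerate points are columns with two or three nonzero entries.

Lemma 4 below is a standard positivity argument; compare Lovett [L] and the lazy comparison of Kahn, Komlós and Szemerédi [KKS]. Related thinning and row-merging arguments were used for real permanents in [HKS2]. The symmetric matrix of Section 5 appears in [HKS], and collision counting also plays a role in [SYZ].

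## 2. Tools

Work in $R_n=F[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. Write $x_S=\prod_{j\in S}x_j$, and let $\tau_S$ be the coefficient of $x_S$ in $\tau$. Identify a row $(a_1,\dots,a_n)$ with $\sum a_jx_j$. For a matrix with rows $\ell_1,\dots,\ell_k$, put
$$\omega=\ell_1\cdots\ell_k,\qquad \omega_i=\prod_{j\ne i}\ell_j .$$
The coefficients of $\omega$ are the $k\times k$ subpermanents, so $P(k,n)=\Pr[\omega=0]$. The *weight* of a vector is its number of nonzero entries.

Let $\psi$ be a nontrivial additive character of $F$. For a law $\nu$ on $F$, put $\hat\nu(x)=\sum_a\nu(a)\psi(ax)$.

**Lemma 4 (comparison).** Let $\nu$ be a law with $\hat\nu\ge0$. Let $\Phi=\prod_f\hat\nu(f)$, where $f$ runs over some subpermanents of a random matrix with independent entries. Change the laws of the entries in one row from $\mu_j$ to $\mu_j'$, where $|\hat\mu_j|\le\hat\mu'_j$ for every $j$. Then $\mathbb E\Phi$ does not decrease.

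*Proof.* Fix the other rows. Each $f$ is either a linear form in the chosen row $\ell$ or does not involve it. Hence $\Phi=\sum_\xi w_\xi\psi(\xi\cdot\ell)$ with all $w_\xi\ge0$. Its expectation is $\sum_\xi w_\xi\prod_j\hat\mu_j(\xi_j)\le\sum_\xi w_\xi\prod_j\hat\mu_j'(\xi_j)$. ∎

For uniform $\nu$, the function $\Phi$ is the indicator that the chosen subpermanents all vanish. In particular, if a row has one fixed entry and is otherwise uniform, replacing the fixed entry by $0$ cannot decrease the probability that they vanish.

**Lemma 5 (elimination).** Let $0\ne\tau\in R_n$ be homogeneous of degree $n-s$, and let $y$ be a uniform row. Then
$$\Pr[y\tau=0]\le q^{-s},\qquad \Pr[y^2\tau=0]\le\varepsilon_s:=\frac{1+s(q-1)}{q^s}.$$

*Proof.* Choose $S$ with $\tau_S\ne0$ and fix $y_j$ for $j\in S$. For $i\notin S$, the coefficient of $x_Sx_i$ in $y\tau$ is $\tau_Sy_i$ plus a constant. This gives the first bound.

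For distinct $i,j\notin S$, the coefficient of $x_Sx_ix_j$ in $y^2\tau$ is $2\tau_Sy_iy_j$ plus an affine function of $y_i,y_j$. On the solution set we can therefore lower the degree of any monomial involving two distinct variables. So the functions on this set are spanned by $1$ and the $y_i^t$ with $i\notin S$ and $1\le t<q$. The set thus has at most $1+s(q-1)$ points. ∎

The numbers $\varepsilon_s$ decrease exponentially in $s$. Since $q\ge3$,
$$q^{1/2}\varepsilon_2<0.97,\qquad q\,\varepsilon_3\le 7/9. \tag{1}$$

We will often merge two uniform rows by setting $m=\ell_1+\ell_2$ and $y=\ell_1$. These are again independent and uniform, and for every $\tau$,
$$m\tau=\ell_1\ell_2\tau=0\iff m\tau=y^2\tau=0. \tag{2}$$

## 3. A first exponential bound

For $a\in\{1,2\}$, let $P_a(k,n)$ be the probability that every product of $k-a+1$ distinct rows of a uniform $k\times n$ matrix vanishes. Put $P_a(k,n)=0$ if $k<a$. Thus $P_1=P$, and $P_2$ is the probability that all $\omega_i$ vanish.

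**Proposition 6.** For $a\in\{1,2\}$ and $k<n$, we have $P_a(k,n)\le Cq^{-a(n-k/2)}$.

*Proof.* Put $b=n-k$. Go through the rows in order, keeping a row if the product of the kept rows stays nonzero. By Lemma 5, each row is rejected with conditional probability at most $q^{-b}$. On our event at least $a$ rows are rejected, so $P_a(k,n)\le k^aq^{-ab}$. This proves the claim for bounded $k$.

Now let $k\ge4$. Condition on the last column $v$, and write the rows as $\ell_i+v_ix_n$ with $\ell_i\in R_{n-1}$.

* If $v=0$, the conditional probability is $P_a(k,n-1)$.
* If $v$ has weight one, taking coefficients of $x_n$ bounds it by $P_a(k-1,n-1)$.
* Otherwise, by permuting and scaling rows and applying Lemma 4, it is at most its value at $v=(1,1,0,\dots,0)$.

In the last case, taking coefficients of $x_n$ shows that every product of $k-a$ of the rows $m,\ell_3,\dots,\ell_k$ vanishes. By (2), also $y^2\tau=0$ for every product $\tau$ of $k-a-1$ of the rows $\ell_3,\dots,\ell_k$. All these $\tau$ vanish with probability $P_a(k-2,n-1)$. If one of them is nonzero, Lemma 5 applies to $y$ with $s=b+a$. Hence
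$$P_a(k,n)\le q^{-k}P_a(k,n-1)+(kq^{1-k}+\varepsilon_{b+a})P_a(k-1,n-1)+P_a(k-2,n-1).$$
For $T(k,b)=q^{a(b+k/2)}P_a(k,k+b)$, this gives
$$T(k,b)\le q^{2-k}T(k,b-1)+\bigl(kq^{2-k}+q^{a/2}\varepsilon_{b+a}\bigr)T(k-1,b)+T(k-2,b+1). \tag{3}$$
When $b=1$, the first term is at most $q^2$, because $T(k,0)\le q^k$.

Put $d_1=0.98$ and $d_b=q^{a/2}\varepsilon_{b+a}$ for $b\ge2$. Choose $k_0\ge3$ with $51jq^{2-j}\le\frac12$ for all $j>k_0$. Define the bounded sequences
$$U_k=\prod_{k_0<j\le k}(1-51jq^{2-j})^{-1},\qquad V_b=\prod_{j\ge b}(1-d_j)^{-1}.$$
Then $d_bV_b+V_{b+1}=V_b$, and $V_{b-1}\le50V_b$ for $b\ge2$.

Take $C_0\ge100q^2$ with $T(k,b)\le C_0$ for all $k\le k_0$ and $b\geq 1$. We prove $T(k,b)\le C_0U_kV_b$ for $b\ge1$ by induction on $k+b$. For $k>k_0$, (3) gives
$$T(k,b)\le C_0V_b\bigl(U_{k-1}+51kq^{2-k}U_k\bigr)=C_0U_kV_b .$$
When $b=1$, the term $q^2\le0.01C_0$ is absorbed by the gap between $d_1$ and the bounds (1). ∎

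This already gives $P(n-1,n)=O(q^{-n/2})$. The loss in the exponent arises because Lemma 4 makes zero rows more likely. We now count zero rows separately.

## 4. Stratification by rank

Let $N$ be the event that a uniform $k\times n$ matrix has $\omega=0$ but no zero row. Put $Y(k,n)=q^n\Pr[N]$. Then $Y(0,n)=Y(1,n)=0$ and
$$P(k,n)=1-(1-q^{-n})^k+q^{-n}Y(k,n). \tag{4}$$

In this section $k\ge2$ and $b=n-k\ge1$. Put
$$\rho=\dim\operatorname{span}(\omega_1,\dots,\omega_k),\qquad \varphi=\frac1k\,\#\{i:\omega_i\ne0\}.$$

Append a uniform column $v$. The product of the new rows is $\omega+x_{n+1}\sum_i v_i\omega_i$. Given an old matrix with $\omega=0$, it vanishes with probability $q^{-\rho}$.

Suppose that it vanishes, and that row $i$ is zero in the old matrix but not in the new one. Then $v_i\ne0$ and $\omega_j=0$ for $j\ne i$, which forces $\rho=0$. Since $\Pr[\rho=0]=P_2(k,n)$, Proposition 6 gives
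$$Y(k,n+1)\le Cq^{-b}+q^{n+1}\,\mathbb E\bigl[1_N1_{\rho\ge1}\,q^{-\rho}\bigr]. \tag{5}$$

**Lemma 7 (double counting).** Put $D=\frac1kY(k,n)+\varepsilon_{b+2}\bigl(1+Y(k-1,n)\bigr)$. Then
$$q^n\,\mathbb E[1_Nq^{-\rho}]\le D+Y(k-2,n),\qquad q^n\,\mathbb E[1_N\varphi^2q^{-\rho}]\le D.$$

*Proof.* Choose $i,j\in\{1,\dots,k\}$ and $s,t\in F^\times$ independently and uniformly. Given the matrix, $X=s\omega_i$ and $X'=-t\omega_j$ are independent and identically distributed in a set of size $q^\rho$. By Cauchy–Schwarz,
$$\Pr[X=X']\ge q^{-\rho},\qquad\Pr[X=X'\ne0]\ge\varphi^2q^{-\rho}.$$

Now fix $i,j,s,t$ first, and bound the probability that these events occur together with $N$. The case $i=j$ contributes at most $\Pr[N]/k$. If $i\ne j$, permuting and scaling rows turns $X=X'$ into $\omega_1+\omega_2=0$. This says $m\tau=0$, where $\tau=\ell_3\cdots\ell_k$.

The part with $\tau=0$ has probability at most $q^{-n}Y(k-2,n)$, and it cannot occur if $X\ne0$. By (2) and Lemma 5, the part with $\tau\ne0$ has probability at most
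$$\varepsilon_{b+2}\Pr[\tau\ne0,\ m\tau=0]\le\varepsilon_{b+2}\,q^{-n}\bigl(1+Y(k-1,n)\bigr).$$
The two terms correspond to $m=0$ and $m\ne0$. ∎

Combining (1), (5) and the first bound of Lemma 7, we obtain for all $b\ge1$
$$Y(k,n+1)\le qY(k-2,n)+\tfrac79Y(k-1,n)+\tfrac qkY(k,n)+C. \tag{A}$$

To remove the first term for large $b$, we examine the stratum $\rho=1$. Fix $\eta\in(0,\frac1{10})$ so small that, for all $n$, at most $q^{n/8}$ vectors of $F^n$ have weight at most $\eta n$. The usual entropy bound for Hamming balls provides such an $\eta$.

**Lemma 8.** If $b\ge2$, then $\Pr[N,\ \rho=1,\ k\varphi\le\eta n]\le Cq^{-n-b/4}$.

*Proof.* Write $\omega_i=\lambda_i\pi$ with $\pi\ne0$. The vector $\lambda\in F^k$ is nonzero and has weight at most $\eta n$. Put $u=\sum_i\lambda_i\ell_i$.

Fix a column $j$, and let a bar denote the substitution $x_j=0$. The coefficient of $x_j$ in $\omega=0$ is
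$$0=\sum_i\ell_{ij}\,\overline{\omega_i}=u_j\overline\pi .$$
Thus, whenever $u_j\ne0$, deleting column $j$ makes all the $\omega_i$ vanish. By Markov's inequality applied to the number of such columns, the case where $u$ has weight above $\eta n$ has probability at most
$$\eta^{-1}P_2(k,n-1)\le Cq^{-n-b}.$$

At most $q^{n/4}$ pairs $(\lambda,u)$ remain. Fix one.

Suppose that $\lambda$ has at least two nonzero entries, say $\lambda_1$ and $\lambda_2$. The relation $\lambda_2\omega_1=\lambda_1\omega_2$ says
$$(\lambda_2\ell_2-\lambda_1\ell_1)\,\ell_3\cdots\ell_k=0.$$
Since $q$ is odd, the $k$ rows $\lambda_2\ell_2\pm\lambda_1\ell_1,\ \ell_3,\dots,\ell_k$ are independent and uniform. The equation $\sum\lambda_i\ell_i=u$ prescribes $\lambda_2\ell_2+\lambda_1\ell_1$ in terms of the others. So the probability is at most $q^{-n}P(k-1,n)$.

Suppose instead that $\lambda_1$ is the only nonzero entry. Then $\ell_1=u/\lambda_1$, and $u\ne0$ because there is no zero row. Moreover, $\ell_2\cdots\ell_k$ vanishes after we delete a fixed column in the support of $u$. So the probability is at most $q^{-n}P(k-1,n-1)$.

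Both bounds are $O(q^{-3n/2})$ by Proposition 6. Their sum over all pairs is $O(q^{-5n/4})$. ∎

If $k\le\eta n$ and $b\ge2$, Lemma 8 covers the whole stratum $\rho=1$. In that case (5) gives
$$Y(k,n+1)\le q^{-1}Y(k,n)+Cq^{-b/4}. \tag{B}$$

For general $k$ and $b\ge2$, split the last term of (5) into three parts.

* The part with $\varphi>\eta$ is at most $q\eta^{-2}D$, by Lemma 7.
* The part with $\varphi\le\eta$ and $\rho=1$ is $O(q^{-b/4})$, by Lemma 8.
* If $\varphi\le\eta$ and $\rho\ge2$, then $q^{1-\rho}\le\frac13\le\frac{10}{27}(1-\varphi)$. This part is at most $\frac{10}{27}Y(k-1,n)$, since
$$q^n\,\mathbb E[1_N(1-\varphi)]=q^n\Pr[N,\ \omega_1=0]\le Y(k-1,n).$$

Choose $b_0\ge2$ with $q\eta^{-2}\varepsilon_{b_0+2}\le\frac1{10}$. For $b\ge b_0$ we obtain
$$Y(k,n+1)\le\tfrac12Y(k-1,n)+\tfrac CkY(k,n)+Cq^{-b/4}. \tag{C}$$

## 5. The boundary case $k=n-1$

Write $\beta_n=P(n-1,n)$.

**Proposition 9.** For $n\ge3$,
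$$q^n\beta_n\le C\Bigl(n+\max_{2\le j<n}Y(j-2,j)\Bigr).$$

*Proof.* We may assume that $n$ is large. Let $\pi\in R_n$ be a product of $n-2$ uniform rows. Let $B(u,v)$ be the coefficient of $x_1\cdots x_n$ in $uv\pi$. The matrix $B$ is symmetric with zero diagonal, and $B=0$ exactly when $\pi=0$. Write $r$ for its rank. The zero diagonal excludes $r=1$, and $\beta_n=\mathbb E\,q^{-r}$.

For a fixed $v$ of weight $w$, put $g_n(w)=\Pr[Bv=0]$. By symmetry this depends only on $w$. It equals $\mathbb E\,\psi(\operatorname{per}A)$, where $A$ is an $n\times n$ matrix with one row equal to $v$ and the other rows uniform. By transposition we may instead take the last *column* of $A$ to be $v=(1,\dots,1,0,\dots,0)$, with $w$ ones.

*Step 1: $g_n$ is nonincreasing.* Average over the $n-1$ free entries of the last row of $A$. This bounds $g_n(w)$ by the probability that their permanental cofactors all vanish, with equality if $w<n$. By Lemma 4, this probability cannot decrease when an entry of $v$ is replaced by zero.

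Now average over uniform $v$. Since $g_n(1)=\beta_{n-1}=O(q^{-n/2})$,
$$\beta_n\le q^{-n}+n^2q^{2-n}\beta_{n-1}+g_n(3)\le g_n(3)+Cq^{-n}. \tag{6}$$

*Step 2: a column of weight three.* Consider an $(n+1)\times(n+1)$ matrix with last column $(1,1,1,0,\dots,0)$. Its last $n-2$ rows define a form $B$ as above, and its permanent is
$$B(\ell_1,\ell_2)+B(\ell_1,\ell_3)+B(\ell_2,\ell_3)=B(\ell_1+\ell_2,\ell_1+\ell_3)-B(\ell_1,\ell_1).$$
The rows $\ell_1+\ell_2$, $\ell_1+\ell_3$ and $\ell_1$ are independent and uniform. Given $B$, the bilinear term has character average $q^{-r}$. The quadratic term gives a normalized Gauss sum of modulus $q^{-r/2}$. With $h_n=q^{-2}\Pr[r=2]$, it follows that
$$g_{n+1}(3)\le\mathbb E\,q^{-3r/2}\le P(n-2,n)+q^{-1}h_n+q^{-3/2}(\beta_n-h_n). \tag{7}$$

*Step 3: the stratum $r=2$.* Fix $B$ of rank two. Some coordinate vector is nonzero and isotropic in $F^n/\ker B$. Hence $B(y,y)=\xi(y)\xi'(y)$, where the linear forms $\xi,\xi'$ span the row space of $B$. The zero diagonal forces them to have disjoint supports, so one of them has at least $n/2$ zero entries.

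For $\zeta\in F^n$, put $\theta(\zeta)=\mathbb E\,\psi(t\zeta_j)$, with $t\in F^\times$ and $j\in\{1,\dots,n\}$ uniform. If a fraction $z$ of the entries of $\zeta$ vanish, then $\theta(\zeta)=(qz-1)/(q-1)$. This is real, and it is at least $\frac14$ when $z\ge\frac12$.

Let $v'$ be the sum of four independent random vectors $te_j$. Summing over the row space of $B$,
$$\Pr[Bv'=0]=q^{-2}\sum_{\zeta}\theta(\zeta)^4\ge q^{-2}\bigl(1+\tfrac1{256}\bigr).$$
The law of $v'$ is within $6/n$ in total variation of the uniform law on vectors of weight four. Averaging over $B$, we get for large $n$
$$g_n(3)\ge g_n(4)\ge\tfrac{301}{300}\,h_n. \tag{8}$$

*Step 4: contraction.* Put $G_n=q^ng_n(3)$ and $\kappa=q^{-1/2}+\frac{300}{301}(1-q^{-1/2})<1$. By (4), (6), (7) and (8), for large $n$,
$$G_{n+1}\le\kappa G_n+q\bigl(n+Y(n-2,n)\bigr)+C.$$
Iterating and applying (6) proves the proposition. ∎

## 6. Proofs of Theorems 1 and 2

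**Step 1: $Y(k,n)=O(1)$ for $k\le n-2$.** Fix integers $L$ and $K\ge2$. The constants below depend on neither. Put
$$M_j=\max\{Y(k,n):n-k=j,\ n\le L\},\qquad M=\max_{j\ge2}M_j,\qquad E=q^K+M/K,$$
where an empty maximum is $0$.

For $k\le K$ and $k<n$, Proposition 6 gives $Y(k,n)\le CE$. For $K<k<n\le L$ we have $Y(k,n)/k\le CE$. This follows from the definition of $M$ if $n-k\ge2$, and from Proposition 9 if $n-k=1$. Therefore (C) and (A) give
$$M_j\le\tfrac12M_j+CE\quad(j>b_0),$$
$$M_j\le qM_{j+1}+\tfrac79M_j+CE\quad(2\le j\le b_0).$$
Since $b_0$ depends only on $q$, descending induction on $j$ yields $M\le C_1(q^K+M/K)$, with $C_1$ depending only on $q$. Fix $K\ge2C_1$. Then $M\le2C_1q^K$, independently of $L$.

**Step 2: decay.** Put $Z(k,n)=q^{(n-k)/4}Y(k,n)$ and $Z_n=\max_{k\le n-2}Z(k,n)$. For large $n$ and $2\le k\le n-1$, we bound $Z(k,n+1)$ as follows.

* If $n-k<b_0$, it is $O(1)$ by Step 1.
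* If $k\le\eta n$, it is at most $q^{-3/4}Z_n+C$ by (B).
* Otherwise it is at most $(\frac12+C/n)Z_n+C$ by (C).

Thus $Z_{n+1}\le\frac34Z_n+C$ for large $n$, so $Z_n$ is bounded. Together with (4), this proves Theorem 1. ∎

**Step 3: Theorem 2.** Proposition 9 and Step 1 give $\beta_n\le Cnq^{-n}$.

For the lower bound, consider an $(n-1)\times n$ matrix. Each of the following $2n-1$ events forces $\omega=0$:

* a specified row is zero;
* a specified column is zero, and the remaining square matrix has permanent zero.

A permanent is linear in one row, so it vanishes with probability at least $1/q$. Each event therefore has probability at least $q^{-n}$. Any two occur together with probability $O(q^{-2n})$. Hence
$$\beta_n\ge(2n-1)q^{-n}-O(n^2q^{-2n}).$$

Finally, condition on the first $n-1$ rows of a uniform square matrix. Its permanent is zero if their product vanishes, and is uniform otherwise. Its law is thus $\beta_n\delta_0+(1-\beta_n)\mathrm{Unif}(F)$. Both quantities in Theorem 2 equal $(1-1/q)\beta_n$. ∎

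## 7. Proof of Theorem 3

Constants may now depend on $\mu$. By Fourier inversion, it suffices to prove $|\mathbb E\,\psi(\operatorname{per}A)|\le Ce^{-cn}$ for each nontrivial character $\psi$.

**Reduction to a lazy law.** After scaling the entries, we may assume that two points in the support of $\mu$ differ by $1$. Let $H$ be the additive group generated by differences of support points. Then $1\in H$, and by hypothesis $H$ generates $F$ as a ring.

The set $W=\{x:\psi(xh)=1\text{ for all }h\in H\}$ is a proper additive subgroup of $F$, and $|\hat\mu(x)|<1$ for $x\notin W$. Choose $\alpha\in(0,1)$ with $|\hat\mu|\le1-\alpha$ outside $W$, and put
$$\nu=(1-\alpha)\delta_0+\alpha\,\mathrm{Unif}(H).$$
Then $\hat\nu$ equals $1$ on $W$ and $1-\alpha$ elsewhere, so $|\hat\mu|\le\hat\nu$. Every element of $H$ has $\nu$-mass at least $\alpha/q$.

Let $|\tau|$ denote the number of coefficients of $\tau$ outside $W$. For a $k\times n$ matrix with independent entries of law $\nu$, put
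$$Q(k,n)=\mathbb E\,(1-\alpha)^{|\omega|}.$$
Note that $\Pr[\,|\omega|=0\,]\le Q(k,n)$. Averaging over the last row of $A$, and then applying Lemma 4 to each other row, gives
$$|\mathbb E\,\psi(\operatorname{per}A)|\le Q(n-1,n). \tag{9}$$

**A bound for large $n-k$.** Products of elements of $H$ generate $F$ additively. So there are $h_1,\dots,h_d\in H$ with $h_1\cdots h_d\notin W$. A $d\times n$ matrix contains $\lfloor n/d\rfloor$ disjoint square blocks, and each equals $\operatorname{diag}(h_1,\dots,h_d)$ with a fixed positive probability. Hence $Q(d,n)\le Ce^{-cn}$.

Suppose that $\pi$ has degree $k-1$ and $\pi_S\notin W$. Fix the entries of a new row $\ell$ on $S$. For $i\notin S$, the coefficient of $x_Sx_i$ in $\pi\ell$ is $\pi_S$ times the $i$th entry of $\ell$, plus a constant. It lies outside $W$ for at least one of the values $0,1$ of that entry. These $n-k+1$ entries are independent, so
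$$Q(k,n)\le Q(k-1,n)+(1-\alpha^2/q)^{n-k+1}.$$
Summing over $k$ gives
$$Q(k,n)\le Ce^{-c(n-k)}\qquad(d\le k\le n). \tag{10}$$

**A recursion.** Let $3\le k<n$. Except with probability $Ce^{-ck}$, the last column contains two entries equal to $1$. By Lemma 4 and symmetry, we may then replace it by $(1,1,0,\dots,0)$. On the first $n-1$ columns put $m=\ell_1+\ell_2$, $y=\ell_1$ and $\tau=\ell_3\cdots\ell_k$. Then
$$|\omega|=|m\tau|+|y(m-y)\tau|.$$

Suppose that $\tau_S\notin W$ for some $S$. Choose distinct $i,j\in\{1,\dots,n-1\}\setminus S$, which is possible since $k<n$. Condition on $\tau$, on $m$, and on all entries of $y$ except $y_i,y_j$.

The coefficient of $x_Sx_ix_j$ in $y(m-y)\tau$ is $-2\tau_Sy_iy_j$ plus an affine function of $y_i,y_j$. Its alternating sum over $\{0,1\}^2$ is $-2\tau_S$, which is not in $W$ because $q$ is odd. So the coefficient lies outside $W$ at one of these four points. The entries of $m$ lie in $H$, so each of the four points has conditional probability at least $(\alpha/q)^4$. With $\gamma=1-\alpha^5q^{-4}$, we obtain
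$$\mathbb E\bigl[(1-\alpha)^{|y(m-y)\tau|}\bigm|\tau,m\bigr]\le\gamma+(1-\gamma)1_{|\tau|=0}.$$

The entries of $m$ are independent with Fourier transform $\hat\nu^2\le\hat\nu$. Lemma 4 therefore gives $\mathbb E(1-\alpha)^{|m\tau|}\le Q(k-1,n-1)$. Hence
$$Q(k,n)\le\gamma\,Q(k-1,n-1)+(1-\gamma)\,Q(k-2,n-1)+Ce^{-ck}.$$

For large $n$, apply this recursion $t=\lfloor n/4\rfloor$ times, starting from $(n-1,n)$. The number of rows stays at least $n/2-1$. The final excess of columns over rows is $1+J$, where $J$ is binomial with parameters $t$ and $1-\gamma$. By (10),
$$Q(n-1,n)\le C\bigl(\gamma+(1-\gamma)e^{-c}\bigr)^t+Cne^{-cn/2}.$$
This is exponentially small in $n$, and (9) completes the proof. ∎
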